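\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{Hamiltonian equations can have global attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth autonomous Hamiltonian equations in Hilbert space whose flows contract every bounded set to an equilibrium, in the norm of the phase space. The linear part can be any self-adjoint operator with spectrum $\R$. No such equation has a semibounded linear part.
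\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Hamiltonian equations in Hilbert space}\label{sec:equations}

Let $H$ be a separable complex Hilbert space, with Hermitian product $\la\cdot,\cdot\ra$ conjugate linear in the first argument, norm $|\cdot|$, and symplectic form $\mathrm{Im}\,\la\cdot,\cdot\ra$. Derivatives are real Fr\'echet derivatives, and gradients are taken with respect to $\re\la\cdot,\cdot\ra$.

We call a function $K\colon H\to\R$ {\em admissible} if it is $C^\infty$-smooth, $K(0)=0$, $\nabla K(0)=0$, and each of its derivatives of order $\geq2$ is bounded on $H$. An admissible function and a self-adjoint operator $D$, possibly unbounded, define the {\em Hamiltonian equation}
\begin{equation}\label{eq:ham}
\dot u=i\big(Du+\nabla K(u)\big).
\end{equation}
As usual, $u(t)$ is called a solution if $v(t)=e^{-itD}u(t)$ solves the ordinary differential equation
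\begin{equation}\label{eq:interaction}
\dot v=i\nabla K_t(v),\qquad K_t:=K\circ e^{itD}.
\end{equation}
Solutions exist for all time and define a flow $\phi^t$ of smooth symplectomorphisms of $H$ fixing the origin. If $u(0)$ belongs to the domain $\dom D$, then $u$ is a $C^1$ curve in $H$ and a continuous curve in $\dom D$, and it satisfies \eqref{eq:ham} literally, see \cite[Theorem 6.1.5]{Pa83}. Such a solution conserves the {\em energy}
\[
\En(u):=\tfrac12\la u,Du\ra+K(u).
\]

\subsection{Attractors and non-squeezing}\label{sec:attractors}

We say that the origin {\em attracts} a set $B\subset H$ if $\sup_{u\in B}|\phi^t(u)|\to0$ as $t\to+\infty$. It is an {\em attractor} if it attracts one of its neighborhoods, and a {\em global attractor} if it attracts every bounded set.

In finite dimensions attractors are ruled out by Liouville's theorem. For bounded $D$ they are ruled out in any dimension: the energy is then continuous, so it would be constant near the origin and the flow there would be stationary. Neither argument applies when $D$ is unbounded. It is well known that solutions can then decay by radiation, see e.g.~\cite{SW99}, but this decay takes place in norms other than that of the phase space.

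The question whether a Hamiltonian equation can have an attractor goes back to Kuksin \cite{Ku95}. He extended Gromov's non-squeezing theorem \cite{Gr85} to equations whose flows are compact perturbations of linear flows with pure point spectrum, and observed that non-squeezing forbids attractors. Non-squeezing was later proved for several other equations, see e.g.~\cite{Bo94, CKSTT05}, and by Abbondandolo and Majer \cite{AM15} for maps which take a ball to a convex set. Recently Abbondandolo \cite{Ab26} showed that non-squeezing fails for general symplectomorphisms of $H$.

This removes the obstruction, but does not produce an attractor. For that, one autonomous flow has to squeeze at all scales, including those where it is arbitrarily $C^\infty$-close to its linearization. To our knowledge no such flow was known.

\subsection{Main results}\label{sec:main}

The following theorem answers the question in the affirmative.

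\begin{theorem}\label{thm:main}
Let $D$ be a self-adjoint operator with spectrum $\R$, let $k\geq2$ and $\kappa\in(0,1]$. Then there is an admissible function $K$, with derivatives of orders $2,\dots,k$ bounded by $\kappa$, such that the origin is a global attractor of \eqref{eq:ham}. More precisely, there is $c>0$ such that every non-zero solution satisfies $|u(t)|\leq(1+\kappa)|u(0)|$ for $t\geq0$, and
\begin{equation}\label{eq:decay}
|u(t)|^2\leq\frac{16}{\log\big(ct/|u(0)|^2\big)}\qquad\text{for }ct>|u(0)|^2 .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The theorem applies to the transport and Airy operators on $L^2(\R)$, and to the massless Dirac operator on $\R^3$. Energy is still conserved, so $|Du(t)|\to\infty$ for {\em every} solution in $\dom D$ with non-zero energy.
\item The attraction cannot have a linear rate. The map $d\phi^t(0)$ is symplectic, so an estimate $|\phi^t(u)|\leq\theta|u|$ with $\theta<1$ cannot hold for all small $u$. Compare the obstruction to certain attractors derived from the linear theory in \cite[Appendix]{AM15}.
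\item Our nonlinearity is nonlocal and is not compact. We prove nothing about local nonlinearities, or about indefinite operators with compact resolvent.
\end{enumerate}
\end{remark}

We deduce Theorem~\ref{thm:main} from a sharper statement about two model operators. Write $\T=\R/\Z$.

\begin{theorem}\label{thm:model}
Let $D$ be either $i\p_{x_1}$ on $H=L^2(\R^2)$, or $i(\p_{x_1}+\sqrt2\,\p_{x_2})$ on $H=L^2(\T^3)$. For any $k\geq2$ and $\kappa\in(0,1]$ there are an admissible function $K$, a smooth function $L\colon H\setminus\{0\}\to\R$ and a constant $c_0>0$ with the following properties.
\begin{enumerate}
\item All derivatives of $K$ vanish at the origin, those of order $\leq k$ are bounded by $\kappa$, and $K(e^{itD}u)$ is a smooth function of $(t,u)$.\label{it:flat}
\item $\big|L(u)-|u|^2\big|\leq\frac\kappa2|u|^2$.\label{it:close}
\item Along every non-zero solution of \eqref{eq:ham} the function $L(u(t))$ is smooth, and
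$\frac{d}{dt}L(u(t))\leq-c_0\exp\big(-4/|u(t)|^2\big)$.\label{it:lyap}
\end{enumerate}
\end{theorem}

In the second model all solutions of the linear equation are almost periodic. Thus an arbitrarily small perturbation, flat at the origin, destroys all their invariant tori, and in fact all invariant probability measures except the point mass at $0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $D$ be a model operator and $K$ the function from Theorem~\ref{thm:model}. Since $L$ decreases along solutions, we have
\[
|u(t)|^2\leq\frac{1+\kappa/2}{1-\kappa/2}\,|u(0)|^2\leq(1+\kappa)^2|u(0)|^2 .
\]
Moreover $\frac12|u|^2\leq L(u)\leq2|u|^2$. Integrating (\ref{it:lyap}) and using the monotonicity of $L$, we get
\[
2|u(0)|^2\geq L(u(0))\geq c_0t\exp\big(-8/L(u(t))\big)\geq c_0t\exp\big(-16/|u(t)|^2\big).
\]
This is \eqref{eq:decay} with $c=c_0/2$.

Now let $D$ be any self-adjoint operator with spectrum $\R$. Let $D'$ be a model operator and $K'$ the function which Theorem~\ref{thm:model} provides for $h:=\kappa/2$ in place of $\kappa$. The spectral subspaces of $D$ and $D'$ for the intervals $[nh,(n+1)h)$, $n\in\Z$, are all infinite dimensional. Choose a unitary operator $W$ which maps those of $D'$ onto those of $D$. Then $WD'W^{-1}=D+D_1$, where $D_1$ is self-adjoint and $\|D_1\|\leq h$. For
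\[
K(u):=\tfrac12\la u,D_1u\ra+K'(W^{-1}u)
\]
the operator $W$ conjugates the model equation to \eqref{eq:ham}.
\end{proof}

If periodic time dependence is allowed, the same phenomenon occurs for ordinary differential equations.

\begin{corollary}\label{cor:periodic}
There is a smooth function $F_t(u)$ on $\R\times H$, $1$-periodic in $t$ and admissible in $u$, such that the origin attracts every bounded set for the equation $\dot u=i\nabla F_t(u)$.
\end{corollary}

\begin{proof}
Take $D$ and $K$ from Theorem~\ref{thm:model}, and a bounded self-adjoint operator $D_2$ with $e^{iD_2}=e^{iD}$. Let $\beta\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The isotopy $e^{i\beta D_2}e^{-i\beta D}\phi^{\beta}$, $\beta=\beta(t)$, connects the identity to $\phi^1$. It is generated by
\[
F_t(u)=\beta'(t)\Big(\tfrac12\la u,D_2u\ra+K_{\beta(t)}\big(e^{-i\beta(t)D_2}u\big)\Big),
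\]
which extends to a smooth periodic function. The resulting solutions satisfy $|u(n+t)|=|\phi^{n+\beta(t)}(u(0))|$ for $n\in\Z$ and $t\in[0,1]$.
\end{proof}

Finally, it is essential that the spectrum is unbounded in both directions.

\begin{theorem}\label{thm:semibounded}
If $D$ is bounded below or bounded above, then for no admissible $K$ is the origin an attractor of \eqref{eq:ham}.
\end{theorem}

\subsection*{Plan of the paper}

Section~\ref{sec:absorption} recalls Fell's absorption principle and uses it to choose coordinates on the phase space. In Section~\ref{sec:connection} we construct a connection of constant curvature on a trivial Hilbert bundle, by the swindle of Eilenberg and Mazur \cite{Ma59} in the form of Pe\l czy\'nski's decomposition method \cite{Pe60}. It is an explicit substitute for Kuiper's theorem \cite{Kui65}. Section~\ref{sec:windows} explains how to let such a connection act on a small part of a vector. Theorem~\ref{thm:model} is proved in Section~\ref{sec:proof1}. There the linear flow drives this small part around the connection, and the curvature pumps norm out of the system, much as it pumps charge in Thouless's adiabatic transport \cite{Th83}. The idea that a contractible positive loop leads to squeezing is due to Eliashberg, Kim and Polterovich \cite{EKP06}. The results of \cite{Ab26} are not used. Theorem~\ref{thm:semibounded} is proved in Section~\ref{sec:proof2}.

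\section{Recollection of Fell absorption}\label{sec:absorption}

For the first model put $G=\R$ and $\alpha=1$, and for the second put $G=\T^2$ and $\alpha=(1,\sqrt2)$. Let $E:=L^2(G;\ell^2)$, with the action $(R_zf)(x)=f(x-z)$ of $z\in G$. In both cases the group $e^{itD}$ is unitarily equivalent to $R_{t\alpha}$. By a {\em representation} we mean a strongly continuous unitary representation of $G$ on a non-zero separable Hilbert space.

\begin{lemma}[Fell~\cite{Fe62}]\label{lem:Fell}
For any representation $(F,\pi)$, the representation $(F\otimes E,\pi\otimes R)$ is unitarily equivalent to $(E,R)$.
\end{lemma}

\begin{proof}
We have $F\otimes E=L^2(G;F\otimes\ell^2)$ and $F\otimes\ell^2\cong\ell^2$. The unitary operator $f(x)\mapsto(\pi_{-x}\otimes1)f(x)$ intertwines $\pi\otimes R$ with the action by translations.
\end{proof}

Hence in the proof of Theorem~\ref{thm:model} we may assume that
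\begin{equation}\label{eq:phase}
H=L^2([0,1]\times G;E),\qquad e^{itD}=S_{t\alpha},\qquad (S_zu)(p,x):=R_z\,u(p,x-z).
\end{equation}
We use this form of $H$ until the end of Section~\ref{sec:proof1}.

The variable $x$ will serve as a clock. Each continuous homomorphism $\xi\colon G\to\T$ has a {\em speed} $\nu\in\R$, defined by $\xi(x+t\alpha)=\xi(x)+\nu t$. In both models the speeds are dense in $\R$. We fix homomorphisms $\xi_j$, $j\geq0$, with speeds
\begin{equation}\label{eq:speeds}
2^{-j}\leq\nu_j\leq2^{1-j}.
\end{equation}

\section{A connection of constant curvature}\label{sec:connection}

For a smooth map $f$ defined on $H\setminus\{0\}$ write $\p_\theta f(y):=df(y)[iy]$. We say that a norm-smooth map $f$ from $H\setminus\{0\}$ to the bounded operators on $E$ is {\em natural} if
\[
f(S_zy)=R_zf(y)R_z^{-1},\qquad f(ry)=f(y)\qquad\text{for }z\in G,\ r>0,
\]
and its $n$-th derivative is $O(|y|^{-n})$ for every $n\geq0$. A smooth family $f(s,y)$ is natural if all its derivatives in $s$ are natural, with bounds uniform in $s$. Natural maps are closed under sums, products, adjoints and $\p_\theta$.

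\begin{lemma}\label{lem:gauge}
There is a natural family of unitary operators $g_s(y)$, $s\in[0,1]$, such that $g_s=1$ for $s$ near $0$, $g_s=g_1$ for $s$ near $1$, and
\[
g_1(e^{i\theta}y)=e^{i\theta}g_1(y),\qquad\theta\in\R .
\]
\end{lemma}

\begin{proof}
Let $(F,\pi)$ be a representation and $F^\infty$ the Hilbert sum of countably many copies of $F$. For a unit vector $\Phi\in F$, let $P$ be the orthogonal projection onto $\C\Phi$ and $Q=1-P$. Define $T(\Phi)\colon\C\oplus F^\infty\to F^\infty$ by
\[
T(\Phi)(c,f_1,f_2,\dots):=(c\Phi+Qf_1,\ Pf_1+Qf_2,\ Pf_2+Qf_3,\ \dots).
\]
This operator fixes the components orthogonal to $\Phi$ and shifts the components along $\Phi$, so it is unitary. It depends on $\Phi$ as a real polynomial of degree two, and the construction commutes with the action of $G$. Tensor it with the identity of $E$, and identify $F^\infty\otimes E$ with $E$ by Lemma~\ref{lem:Fell}. We obtain unitary operators $T_F(\Phi)\colon E\oplus E\to E$ with
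\begin{align*}
T_F(\pi_z\Phi)&=R_z\,T_F(\Phi)\,(R_z\oplus R_z)^{-1},\\
T_F(e^{i\theta}\Phi)&=T_F(\Phi)\,\diag(e^{i\theta},1).
\end{align*}

Let $\overline F$ be the conjugate representation and $J$ the interchange of the two summands of $E\oplus E$. Put
\[
U(\Phi):=T_F(\Phi)\,J\,T_{\overline F}(\overline\Phi)^{-1}\colon E\to E .
\]
Then $U(\pi_z\Phi)=R_zU(\Phi)R_z^{-1}$. Since $\diag(e^{i\theta},1)\,J\,\diag(e^{i\theta},1)=e^{i\theta}J$, we also have $U(e^{i\theta}\Phi)=e^{i\theta}U(\Phi)$.

Now take $F=\C\oplus H$, with $G$ acting trivially on $\C$. Choose a smooth function $\gamma$ on $[0,1]$ equal to $0$ near $0$ and to $\pi/2$ near $1$, and set
\[
\Phi_s(y):=\Big(\cos\gamma(s),\ \sin\gamma(s)\,\frac y{|y|}\Big).
\]
The vector $\Phi_0=(1,0)$ is constant and $G$-invariant, so $U(\Phi_0)$ commutes with $R$. The family $g_s(y):=U(\Phi_s(y))\,U(\Phi_0)^{-1}$ has the required properties.
\end{proof}

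\begin{proposition}\label{prop:connection}
There are natural families of self-adjoint operators $a(s,y)$ and $b(s,y)$, $s\in\T$, such that
\begin{equation}\label{eq:curvature}
\p_sb-\p_\theta a+i[b,a]=-1 .
\end{equation}
\end{proposition}

\begin{proof}
For $s\in[0,1]$ define self-adjoint operators $a$ and $b_0$ by $\p_sg=iag$ and $\p_\theta g=ib_0g$. The equality $\p_\theta\p_sg=\p_s\p_\theta g$ gives
\[
\p_sb_0-\p_\theta a+i[b_0,a]=0 .
\]
Hence $b:=b_0-s$ satisfies \eqref{eq:curvature}. Near $s=0$ we have $a=0$ and $b=-s$. Near $s=1$ we have $a=0$ and $b_0=1$, so $b=1-s$. Therefore $a$ and $b$ extend smoothly to $1$-periodic families.
\end{proof}

Note that \eqref{eq:curvature} has no solution in matrices: take the trace and average over $s$ and over a circle $\{e^{i\theta}y\}$.

\section{Windows}\label{sec:windows}

For $u\in H$ and $p\in[0,1]$ put
\[
\tau_u(p):=\int_0^p\!\!\int_G|u(p',x)|^2\,dx\,dp' .
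\]
This function is absolutely continuous and increases from $0$ to $|u|^2$. By the change of variables formula, for every Borel set $I\subset[0,|u|^2]$ we have
\begin{equation}\label{eq:mass}
\int_{\{p:\ \tau_u(p)\in I\}}\int_G|u(p,x)|^2\,dx\,dp=\mathrm{length}(I).
\end{equation}

Let $m\colon H\setminus\{0\}\to(0,\infty)$ be a smooth function. A {\em window field} of width $m$ is a family $Z(\tau,x,y)$ of self-adjoint operators on $E$, where $\tau\in\R$, $x\in G$ and $y\in H\setminus\{0\}$, with the following properties:
\begin{itemize}
\item $Z=0$ unless $0\leq\tau\leq m(y)$;
\item $Z$ is smooth in $(\tau,y)$, and each derivative is continuous and bounded, uniformly in $(\tau,x)$ and locally uniformly in $y$.
\end{itemize}
We write $\|Z\|$, $\|\p_\tau Z\|$, $\|d_yZ\|$ for the suprema over $(\tau,x)$ at a given point $y$. Define
\[
\mu_Z(u;y):=\int_0^1\!\!\int_G\big\la u(p,x),\,Z(\tau_u(p),x,y)\,u(p,x)\big\ra\,dx\,dp .
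\]
Thus $\mu_Z$ only involves a part of $u$ of squared norm at most $m$, however large $u$ is.

\begin{lemma}\label{lem:window}
The function $\mu_Z$ is smooth on $H\times(H\setminus\{0\})$ and has the following properties.
\begin{enumerate}
\item $\re\la u,i\nabla_u\mu_Z\ra=0$, and for a second window field $Z'$\label{it:bracket}
\[
d_u\mu_{Z'}\big[\tfrac i2\nabla_u\mu_Z\big]=\mu_{i[Z',Z]} .
\]
\item $|\mu_Z|\leq m\|Z\|$, and\label{it:bounds}
\[
|\nabla_u\mu_Z|\leq2\sqrt m\,\big(\|Z\|+m\|\p_\tau Z\|\big),\qquad|\nabla_y\mu_Z|\leq m\|d_yZ\| .
\]
\item If $m\leq1$, then the derivatives of $\mu_Z$ of order $n$ at $(u;y)$ are bounded by a constant depending only on $n$, times the supremum over $(\tau,x)$ of the derivatives of $Z$ in $(\tau,y)$ of order $\leq n$ at $y$.\label{it:higher}
\end{enumerate}
If $Z$ depends smoothly on a parameter $t$, with the same kind of bounds, then $\mu_Z$ is jointly smooth and $\p_t\mu_Z=\mu_{\p_tZ}$.
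\end{lemma}

\begin{proof}
The map $u\mapsto\tau_u$ is a bounded quadratic map from $H$ to $C[0,1]$. By Taylor's formula, $Z(\tau_u(p),x,y)$ therefore depends smoothly on $(u,y)$, and on the parameter if there is one, as a bounded continuous operator function of $(p,x)$. This proves smoothness.

Differentiating and changing the order of integration, we find
\[
\tfrac12\nabla_u\mu_Z=(Z+c_Z)u,\qquad c_Z(p):=\int_p^1\!\!\int_G\la u,\p_\tau Z\,u\ra\,dx\,dp',
\]
where $Z$ and $c_Z$ act pointwise. The function $c_Z$ is a real scalar, so the operators $Z+c_Z$ are self-adjoint and $[Z'+c_{Z'},Z+c_Z]=[Z',Z]$. For self-adjoint operators $X,Y$ one has $2\re\la Xu,iYu\ra=\la u,i[X,Y]u\ra$. This gives (\ref{it:bracket}).

Where $\tau_u(p)>m$, the field $Z$, all its derivatives, and $c_Z$ vanish. By \eqref{eq:mass}, the restriction of $u$ to the set $\{\tau_u\leq m\}$ has norm at most $\sqrt m$. Hence $|c_Z|\leq m\|\p_\tau Z\|$, and (\ref{it:bounds}) follows.

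A derivative of $\mu_Z$ of order $n$, evaluated on unit vectors, is a sum of integrals over $\{\tau_u\leq m\}$. Each integrand is a product of first and second derivatives of $\tau_u(p)$ in $u$ with a term $\la u',Z''u''\ra$. Here $Z''$ is a derivative of $Z$ of order $\leq n$, and each of $u',u''$ is either $u$ or one of the unit vectors. On this set $u$ has norm at most $1$, and the derivatives of $\tau_u(p)$ have norm at most $2$. This gives (\ref{it:higher}).
\end{proof}

\section{Proof of Theorem~\ref{thm:model}}\label{sec:proof1}

Let $a$ and $b$ be as in Proposition~\ref{prop:connection}, and put
\[
C_0:=\sup\|[b,a]\|,\qquad\delta:=\frac1{8+16C_0}.
\]
Fix a smooth function $\chi\colon\R\to[0,1]$ supported in $(0,1)$ and equal to $1$ on $[\delta,1-\delta]$. The construction depends on a small parameter $\eps\in(0,1)$ and a large parameter $\ell_0>0$, chosen in this order. The letter $C$ denotes constants independent of both.

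\medskip
{\bf Step 1.} {\em Construction of $K$ and $L$.}

For $y\neq0$ set
\[
\Lambda:=\big(1+|y|^{-2}\big)^{3/2},\qquad m:=\frac{\eps^2}{\Lambda^2},\qquad\ell:=\ell_0+|y|^{-2},\qquad\lambda:=2^{-\ell}.
\]
Note that
\begin{equation}\label{eq:scales}
m\leq\eps^2\min\{1,|y|^2\},\qquad\Lambda\sqrt m=\eps,\qquad\frac1{|y|}+|d\ell|+\frac{|dm|}m\leq C\Lambda .
\end{equation}
Define the weights
\[
w_j(\tau,y):=\chi\Big(\frac\tau m\Big)\,\chi\Big(\ell+\frac\tau m-j\Big),\qquad j\geq0 .
\]
They depend on $y$ only through $|y|$. At each point at most one of them is non-zero. If $w_j\neq0$ then $|j-\ell|<1$, so by \eqref{eq:speeds}
\begin{equation}\label{eq:active}
\lambda/2\leq\nu_j\leq4\lambda .
\end{equation}
For fixed $y$, the set of $\tau\in[0,m]$ at which no weight equals $1$ has length at most $4\delta m$.

Consider the window fields of width $m$
\begin{align*}
A_t(\tau,x,y)&:=\sum_jw_j(\tau,y)\,\nu_j\,a\big(\xi_j(x)+\nu_jt,\,y\big),\\
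B_t(\tau,x,y)&:=\sum_jw_j(\tau,y)\,b\big(\xi_j(x)+\nu_jt,\,y\big).
\end{align*}
Set $K(0):=0$, and for $u\neq0$
\[
K(u):=\tfrac12\mu_{A_0}(u;u),\qquad L(u):=|u|^2+\mu_{B_0}(u;u).
\]
The operators $S_z$ preserve $\tau_u$ and $|u|$. By \eqref{eq:phase} and the naturality of $a$ and $b$, substituting $S_zv$ for $u$ in these formulas only replaces $\xi_j(x)$ by $\xi_j(x+z)$. Therefore
\begin{equation}\label{eq:moving}
K(e^{itD}v)=\tfrac12\mu_{A_t}(v;v),\qquad L(e^{itD}v)=|v|^2+\mu_{B_t}(v;v).
\end{equation}

\medskip
{\bf Step 2.} {\em Proof of properties {\rm(\ref{it:flat})} and {\rm(\ref{it:close})}.}

By \eqref{eq:active} and the definitions, each derivative of $A_t$ of order $n$ in $(t,\tau,y)$ is bounded by $C_{n,\eps}\,\lambda\Lambda^{N_n}$, where $C_{n,\eps}$ and $N_n$ do not depend on $\ell_0$. By Lemma~\ref{lem:window}~(\ref{it:higher}) and \eqref{eq:moving}, the derivatives of $K(e^{itD}u)$ of order $n$ in $(t,u)$ satisfy, for $u\neq0$, a bound of the form
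\[
C_{n,\eps}\,2^{-\ell_0}\,2^{-1/|u|^2}\big(1+|u|^{-2}\big)^{3N_n/2}.
\]
This expression is bounded on $H\setminus\{0\}$ and tends to zero with $u$ faster than any power of $|u|$. Hence $K(e^{itD}u)$ is smooth on $\R\times H$, and $K$ is admissible and flat at the origin. Once $\eps$ is fixed, a large $\ell_0$ makes the derivatives of order $\leq k$ smaller than $\kappa$.

Furthermore, $|\mu_{B_0}(u;u)|\leq Cm\leq C\eps^2|u|^2$ by \eqref{eq:scales}. This gives (\ref{it:close}) for small $\eps$.

\medskip
{\bf Step 3.} {\em The derivative of $L$ along a solution.}

Let $u(t)$ be a non-zero solution and $v(t)=e^{-itD}u(t)$. By uniqueness for \eqref{eq:interaction}, $v(t)$ never vanishes. From now on all functions are evaluated at $(v;v)$, or at $y=v$, and we omit the index $t$. By \eqref{eq:interaction} and \eqref{eq:moving},
\[
\dot v=f+e,\qquad f:=\tfrac i2\nabla_u\mu_A,\qquad e:=\tfrac i2\nabla_y\mu_A .
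\]
Lemma~\ref{lem:window}~(\ref{it:bracket}) gives
\begin{align*}
\frac d{dt}|v|^2&=2\re\la v,e\ra=-d_y\mu_A[iv]=-\mu_{\p_\theta A},\\
\frac d{dt}\mu_B&=\mu_{\p_tB}+\mu_{i[B,A]}+d_u\mu_B[e]+d_y\mu_B[f+e].
\end{align*}
In view of \eqref{eq:moving}, the function $L(u(t))$ is smooth and
\begin{equation}\label{eq:derivative}
\frac d{dt}L(u(t))=\mu_\Omega+d_u\mu_B[e]+d_y\mu_B[f+e],
\end{equation}
where $\Omega:=\p_tB-\p_\theta A+i[B,A]$.

\medskip
{\bf Step 4.} {\em Proof of property {\rm(\ref{it:lyap})}.}

We have $\p_\theta w_j=0$, and $w_jw_{j'}=0$ for $j\neq j'$. Hence \eqref{eq:curvature} gives
\[
\Omega=-\sum_j\nu_j\Big(w_j+w_j(1-w_j)\,i[b,a]\Big),
\]
where in the $j$-th term $a$ and $b$ are evaluated at $s=\xi_j(x)+\nu_jt$. By \eqref{eq:active}, we have $\Omega\leq-\lambda/2$ wherever some weight equals $1$, and $\Omega\leq C_0\lambda$ everywhere. Since $m\leq|v|^2$, formula \eqref{eq:mass} applies to all subsets of $[0,m]$ and yields
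\begin{equation}\label{eq:gain}
\mu_\Omega\leq-\frac\lambda2(1-4\delta)m+4\delta C_0\lambda m=-\frac{\lambda m}4 .
\end{equation}

It remains to estimate the last two terms of \eqref{eq:derivative}. By \eqref{eq:scales}, \eqref{eq:active} and naturality,
\begin{align*}
\|A\|+m\|\p_\tau A\|&\leq C\lambda,&\|d_yA\|&\leq C\lambda\Lambda,\\
\|B\|+m\|\p_\tau B\|&\leq C,&\|d_yB\|&\leq C\Lambda .
\end{align*}
Lemma~\ref{lem:window}~(\ref{it:bounds}) and the equality $\Lambda\sqrt m=\eps$ then give
\[
|f|\leq C\lambda\sqrt m,\quad|e|\leq C\eps\lambda\sqrt m,\quad|\nabla_u\mu_B|\leq C\sqrt m,\quad|\nabla_y\mu_B|\leq C\eps\sqrt m .
\]
Thus the two terms together are at most $C\eps\lambda m$ in absolute value. Choose $\eps$ so small that this is at most $\lambda m/8$ and that (\ref{it:close}) holds, and then choose $\ell_0$ as in Step~2. Combining \eqref{eq:derivative} and \eqref{eq:gain}, and using $|v|=|u|$, we obtain
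\[
\frac d{dt}L(u(t))\leq-\frac{\lambda m}8=-\frac{\eps^22^{-\ell_0}}8\,2^{-1/|u|^2}\big(1+|u|^{-2}\big)^{-3}\leq-\frac{\eps^22^{-\ell_0}}8\,e^{-4/|u|^2}.
\]
This proves (\ref{it:lyap}) and completes the proof of Theorem~\ref{thm:model}.~\hfill$\Box$

\begin{remark}
The slow rate is the price of smoothness at the origin. Take instead $\ell=\ell_0$ and $\Lambda=1/|y|$. Then $K$ is positively homogeneous of degree two, smooth away from the origin, and has a Lipschitz gradient. Steps 3 and 4 go through and give $\frac d{dt}L\leq-cL$, so that all solutions decay exponentially.
\end{remark}

\section{Proof of Theorem~\ref{thm:semibounded}}\label{sec:proof2}

Passing to the conjugate Hilbert space replaces $(D,K)$ by $(-D,-K)$ and leaves the flow unchanged. We can also move a multiple of $|u|^2$ from $K$ to the quadratic part of the energy. Hence we may assume that $D\geq1$. For $h\in\dom D$ write $\|h\|_D^2:=\la h,Dh\ra\geq|h|^2$, and let $M$ be a Lipschitz constant of $\nabla K$.

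Suppose that the origin attracts the ball $B=\{|u|\leq r\}$. For $u\in B\cap\dom D$ we have $\En(u)=\En(\phi^t(u))\geq K(\phi^t(u))\to0$. Thus $\En\geq0$ on $B\cap\dom D$.

\begin{lemma}\label{lem:slow}
There is a constant $C$ such that every solution in $\dom D$ with energy $\En\leq1$ satisfies $\big|\frac d{dt}|u|^2\big|\leq C\sqrt\En$ at all times when $|u|\leq r/2$.
\end{lemma}

\begin{proof}
Put $h:=u+D^{-1}\nabla K(u)$, so that $\dot u=iDh$ and $|h|\leq(1+M)|u|$. For $s:=1/(1+M)$ the point $u-sh$ lies in $B\cap\dom D$. Therefore
\[
0\leq\En(u-sh)\leq\En(u)-s\|h\|_D^2+\tfrac12s^2(1+M)\|h\|_D^2=\En(u)-\tfrac s2\|h\|_D^2 .
\]
Also $\|u\|_D^2=2\En(u)-2K(u)\leq2+Mr^2$. It remains to note that
\[
\Big|\frac d{dt}|u|^2\Big|=2\,|\re\la u,iDh\ra|\leq2\|u\|_D\|h\|_D .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semibounded}]
Choose $T>0$ such that $\phi^T(B)\subset\{|u|<r/4\}$. Let $w\in\dom D$ be a non-zero vector with $|w|<r/4$ and $\En(w)\leq1$. The backward orbit of $w$ leaves $B$, since otherwise $w\in\phi^t(B)$ for all $t>0$, which forces $w=0$. Let $t_0<0$ be the last negative time at which $|\phi^{t}(w)|=r/2$, and $t_1\in(t_0,0)$ the first later time at which $|\phi^{t}(w)|=r/4$. By the choice of $T$ we have $t_1-t_0\leq T$. Lemma~\ref{lem:slow} applies on $[t_0,t_1]$ and gives
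\[
\frac{3r^2}{16}\leq CT\sqrt{\En(w)} .
\]
Taking for $w$ smaller and smaller multiples of a fixed vector in $\dom D$, we get a contradiction.
\end{proof}

\end{document}
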